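\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\spl}[1]{{}^{#1}G}

\title{A short route to the motivic formulae for Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the formulae of Aluffi and Marcolli for the
Grothendieck classes of Potts model hypersurfaces: the
deletion--contraction formula, and the recursions and generating functions
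for splitting and doubling an edge. The main point is that, when an edge is
replaced by a chain, the intersection term in the deletion--contraction
formula is cut out by two products, and its class can be read off directly.
Parallel edges are handled in the same way. We obtain closed formulae for an
arbitrary edge of an arbitrary graph, for variable and fixed number of spin
states at once. The classes of linked polygons and linked banana graphs, and
their real Euler characteristics, follow by substitution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeros of the partition function of a Potts model on a finite graph form
an affine hypersurface, whose equation is the multivariate Tutte polynomial
of the graph (see \cite{Sokal}). In \cite{AM}, Aluffi and Marcolli studied
the class of the complement of this hypersurface in the Grothendieck ring of
varieties, as a way to measure how the set of real zeros grows along a family
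of graphs. Their main result is a deletion--contraction formula for this
class. It contains a term that is not attached to any graph, namely the
intersection of the hypersurfaces of the deletion and the contraction. Most
of the work in \cite{AM} goes into eliminating this term when an edge is
repeatedly split or doubled.

In this paper we prove the deletion--contraction formula together with the
splitting and doubling formulae, with no restriction on the graph or on the
edge. For splitting and doubling we compute the intersection term instead of
eliminating it.

We begin with the deletion--contraction formula (Theorem~\ref{delcon}). It
expresses the fact that the hypersurface complement is obtained from a
trivial line bundle by removing the graph of a function. The underlying
identity is well known and the existing proofs are already brief, so the gain
at this step is only that there are no cases to distinguish.

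The substantial simplification concerns the two operations on edges. For
splitting, the argument of \cite{AM} breaks the intersection into three
components and analyzes their double and triple intersections. It then
follows a residual locus through the iteration, eliminates it to get a
recursion of order three, and solves a differential equation. We replace all
this by one change of generators: the intersection is defined by two
functions, each of which is a function of the old variables times a product
of linear factors in the new ones. This gives a recursion of order one with
explicit right-hand side (Theorem~\ref{split}). For doubling, the argument of
\cite{AM}, which is also the one used in \cite{DM} in the presence of a
magnetic field, stratifies the complement for two parallel edges and then
iterates. We get the class for any number of parallel edges in a single step
(Theorem~\ref{parallel}).

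We use these formulae to recover the classes of the chains of polygons and of
banana graphs, and the Euler characteristics of their real zero loci. No
initial cases have to be computed by hand, since the only input is a graph
with one edge.

The polynomial identities that we use are the classical series and parallel
laws, for which see \cite[\S 4]{Sokal}. Apart from \cite{AM}, the closest
work in method is on the Kirchhoff polynomial: multiple edges are treated in
\cite{AMdc}, and Brown and Schnetz \cite[Lemma~17]{BS} derive one-step series
and parallel formulae from linear reduction. We prove all the identities that
we need. References to numbered statements of \cite{AM} and \cite{BS} follow
the arXiv versions.

\section{Potts model hypersurfaces and their classes}

We fix the notation and collect the elementary facts used below. Graphs are
finite and nonempty, and may have looping and parallel edges. The ground
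field is arbitrary until \S\ref{eulersec}.

\subsection{The partition function}

For $A\subseteq E(G)$, let $k(A)$ be the number of components of the graph
$(V(G),A)$. The multivariate Tutte polynomial is
\[
Z_G=\sum_{A\subseteq E(G)} q^{k(A)}\prod_{e\in A}t_e .
\]
Contracting an edge of $A$ does not change $k(A)$. Sorting the subsets
according to whether they contain a given edge $e$ therefore gives
\begin{equation}\label{dc}
Z_G=Z_{G\sm e}+t_e\,Z_{G/e},
\end{equation}
where $G/e=G\sm e$ if $e$ is a looping edge. If $G$ is obtained by gluing
$G_1$ and $G_2$ at one vertex, then $k(A_1\cup A_2)=k(A_1)+k(A_2)-1$, so that
\begin{equation}\label{glue}
Z_G=q^{-1}Z_{G_1}Z_{G_2}.
\end{equation}
A single non-looping edge has polynomial $q(q+t)$. Hence attaching a pendant
edge multiplies $Z_G$ by $q+t$.

\subsection{Classes of complements}

The Grothendieck ring $K_0(\cV)$ is generated by the isomorphism classes of
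varieties, subject to $[X]=[Y]+[X\sm Y]$ for $Y\subseteq X$ closed and to
$[X\times Y]=[X][Y]$. We put $\bL=[\A^1]$ and $\bT=[\bG_m]=\bL-1$.

For a regular function $f$ on a variety, let $D(f)$ be the open set where
$f\ne0$. We write $\{f\}=[D(f)]$ and $\{f,g\}=[D(f)\cup D(g)]$. Thus
$\{f,g\}$ is the class of the complement of the common zero locus of $f$ and
$g$. Since $D(f)\cap D(g)=D(fg)$, we have
\begin{equation}\label{ie}
\{f,g\}=\{f\}+\{g\}-\{fg\}.
\end{equation}

Exponential generating functions are understood as identities between the
coefficients of $s^m/m!$. Every fraction with $\bT$ in its denominator stands
for an exact quotient in the polynomial ring $\Z[\bT]$, so no division takes
place in $K_0(\cV)$.

\subsection{Variable and fixed $q$}\label{qsec}

Let $\cZ_G\subset\A^{\#E(G)+1}$ be the zero locus of $Z_G$, and let
$\cZ_{G,q}\subseteq\A^{\#E(G)}$ be its slice at a fixed value of $q$. As in
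\cite{AM}, the classes of their complements are denoted by $\{\cZ_G\}$ and
$\{\cZ_{G,q}\}$.

Every $Z_G$ is a multiple of $q$, so nothing is lost by removing the
hyperplane $q=0$. (For fixed $q=0$ all the classes vanish.) We therefore let
$q$ range over a variety $S$ which is either $\bG_m$ or a single rational
point of $\bG_m$, and regard $Z_G$ as a function on $S\times\A^{\#E(G)}$.
Then $\{Z_G\}$ equals $\{\cZ_G\}$ in the first case and $\{\cZ_{G,q}\}$ in
the second, and each proof below covers both. Once an edge $e$ is chosen, we
put
\[
X=S\times\A^{\#E(G)-1}.
\]
This is the space on which $Z_{G\sm e}$ and $Z_{G/e}$ are defined. Note that
$q$ is an invertible function on $X$.

\section{Deletion--contraction in the Grothendieck ring}

The following identity goes back to Stembridge \cite[Proposition~2.3]{Stem}
in the setting of point counts. For its use in the Grothendieck ring see
\cite{AMdc} and \cite[Lemma~16]{BS}.

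\begin{lem}\label{linear}
Let $f,g$ be regular functions on a variety $Y$, and consider $f+tg$ on
$Y\times\A^1$. Then
\[
\{f+tg\}+\{g\}=\bL\,\{f,g\}.
\]
\end{lem}

\begin{proof}
Let $U=D(f)\cup D(g)$. Then $D(f+tg)\subseteq U\times\A^1$. At a zero of
$f+tg$ in $U\times\A^1$ we have $g\neq0$, since otherwise $f$ would vanish as
well. So the complement of $D(f+tg)$ in $U\times\A^1$ is the graph $t=-f/g$
over $D(g)$, which is isomorphic to $D(g)$.
\end{proof}

This gives the main result of \cite{AM} (Theorem~3.1 there, and
Proposition~3.4 for fixed $q$).

\begin{thm}\label{delcon}
For every graph $G$ and every edge $e$, including bridges and looping edges,
\[
\{\cZ_G\}=\bL\,\{\cZ_{G/e}\cap\cZ_{G\sm e}\}-\{\cZ_{G/e}\},
\]
where $\{\cZ_{G/e}\cap\cZ_{G\sm e}\}$ is the class of the complement of the
intersection in $\A^{\#E(G)}$. The same formula holds for fixed $q$.
\end{thm}

\begin{proof}
By \eqref{dc}, this is Lemma~\ref{linear} with $Y=X$, $f=Z_{G\sm e}$ and
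$g=Z_{G/e}$.
\end{proof}

\section{Splitting an edge}

Let $\spl m$ be the graph obtained from $G$ by replacing $e$ with a chain of
$m$ edges, so that $\spl1=G$, and put $\spl0=G/e$. We write
$z_m=\{Z_{\spl m}\}$.

\subsection{A recursion of order one}

Consider the two functions on $X$
\[
a=Z_{G\sm e},\qquad b=q\,Z_{G/e}-Z_{G\sm e},
\]
and the classes $\alpha=\{a\}+\{b\}$ and $\beta=\{ab\}$.

\begin{thm}\label{split}
For every graph $G$, every edge $e$ and every $m\ge0$,
\begin{equation}\label{first}
z_{m+1}+z_m=\bL\alpha\,\bT^m-\bL\beta\,(\bT-1)^m .
\end{equation}
\end{thm}

\begin{proof}
Let $t_1,t_2,\dots$ be the variables along the chain, and put
\[
f_m=a\prod_{i=1}^m(q+t_i),\qquad g_m=b\prod_{i=1}^m t_i .
\]
Deleting the last edge of the chain in $\spl{m+1}$ leaves $G\sm e$ with a
pendant path of $m$ edges, whose polynomial is $f_m$. Contracting that edge
gives $\spl m$. By \eqref{dc},
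\begin{equation}\label{step}
Z_{\spl{m+1}}=f_m+t_{m+1}Z_{\spl m}.
\end{equation}
Since $qZ_{\spl0}=a+b$ and $qf_m+t_{m+1}(f_m+g_m)=f_{m+1}+g_{m+1}$, induction
gives the series law
\[
q\,Z_{\spl m}=f_m+g_m .
\]
As $q$ is invertible, the pairs $(f_m,Z_{\spl m})$ and $(f_m,g_m)$ have the
same common zeros in $X\times\A^m$. Applying Lemma~\ref{linear} to
\eqref{step}, and then \eqref{ie}, we get
\[
z_{m+1}+z_m=\bL\,\{f_m,g_m\}=\bL\bigl(\{f_m\}+\{g_m\}-\{f_mg_m\}\bigr).
\]
In the coordinates $t_i/q$, the three open sets on the right are the products
\[
D(a)\times(\A^1\sm\{-1\})^m,\qquad
D(b)\times(\A^1\sm\{0\})^m,\qquad
D(ab)\times(\A^1\sm\{0,-1\})^m .
\]
Their classes are $\{a\}\bT^m$, $\{b\}\bT^m$ and $\{ab\}(\bT-1)^m$.
\end{proof}

\subsection{Closed form and generating function}

The splitting formulae of \cite{AM} are formal consequences of \eqref{first}.
The locus called $A^e_G$ there is the zero set of $b$, so that in their
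notation $\alpha=\{\cZ_{G\sm e}\}+\{A^e_G\}$. We put
\[
h_m=\frac{(\bT-1)^m-(-1)^m}{\bT},\qquad
\ell_m=\frac{\bT^m-(-1)^m}{\bT+1},
\]
with exponential generating functions
\[
H(s)=\frac{e^{(\bT-1)s}-e^{-s}}{\bT},\qquad
K(s)=\frac{e^{\bT s}-e^{-s}}{\bT+1}.
\]

\begin{cor}\label{splitcor}
For variable or fixed $q$, and for all $m\ge0$,
\begin{align}
z_m&=(-1)^mz_0+\bL\alpha\,\ell_m-\bL\beta\,h_m,\label{closed}\\
z_{m+2}&=(\bT-2)z_{m+1}+(\bT-1)z_m+(\bT+1)\bT^m\alpha,\label{second}\\
z_{m+3}&=(2\bT-2)z_{m+2}-(\bT^2-3\bT+1)z_{m+1}-\bT(\bT-1)z_m.\label{third}
\end{align}
Moreover,
\begin{equation}\label{gf}
\begin{split}
\sum_{m\ge0}z_m\frac{s^m}{m!}
={}&\bigl(e^{(\bT-1)s}-(\bT-1)K(s)\bigr)z_0\\
&+\bigl((\bT-1)H(s)-(\bT-2)K(s)\bigr)z_1+\bigl(K(s)-H(s)\bigr)z_2 .
\end{split}
\end{equation}
\end{cor}

\begin{proof}
We have $\ell_{m+1}+\ell_m=\bT^m$, $h_{m+1}+h_m=(\bT-1)^m$ and
$\ell_0=h_0=0$, so \eqref{closed} is the solution of \eqref{first}.
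Subtracting $\bT-1$ times \eqref{first} from its next instance gives
\eqref{second}. Subtracting $\bT$ times \eqref{second} from its next instance
gives \eqref{third}. Finally, the cases $m=0,1$ of \eqref{first} give
\[
\bL\alpha=z_2-(\bT-2)z_1-(\bT-1)z_0,\qquad
\bL\beta=z_2-(\bT-1)z_1-\bT z_0 .
\]
By \eqref{closed} the generating function is
$z_0e^{-s}+\bL\alpha\,K(s)-\bL\beta\,H(s)$, and substituting these values
gives \eqref{gf}.
\end{proof}

Formula \eqref{second} is Theorem~4.2 and Lemma~4.4 of \cite{AM}, and
\eqref{third} and \eqref{gf} are Theorems~4.5 and~4.6. The case of fixed $q$
gives Theorems~4.8 and~4.11.

\begin{rem}{\rm
The tangent cone of $\cZ_G$ at the origin is defined by the polynomial $P_G$
obtained by summing only over the forests $A$ in the definition of $Z_G$. It
is a multiple of $q$, it satisfies \eqref{glue}, and it satisfies \eqref{dc}
for non-looping edges. Nothing else was used above. So, when $e$ is not a
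looping edge, Theorems~\ref{delcon} and~\ref{split} and
Corollary~\ref{splitcor} hold with $P$ in place of $Z$, all complements being
taken in $q\ne0$.}
\end{rem}

\section{Polygons and their chains}

For graphs with one edge, the functions on $X=S$ that occur vanish either
nowhere or exactly at $q=1$. We therefore put $\sigma=[S]$ and
$\tau=[S\sm\{1\}]$. Thus $(\sigma,\tau)=(\bT,\bT-1)$ for variable $q$, and
$(\sigma,\tau)=(1,1)$ for fixed $q\ne0,1$.

\begin{prop}\label{polygon}
The polygon $C_n$ with $n\geq1$ sides has class
\begin{equation}\label{polyclass}
\{Z_{C_n}\}=\sigma\,\bT^n+\tau\bigl(\bT^n-(\bT-1)^n-h_n\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $G$ be one vertex with a looping edge, so that $C_n=\spl n$. Then $a=q$
and $b=q(q-1)$, whence $z_0=\sigma$, $\alpha=\sigma+\tau$ and $\beta=\tau$.
Substitute in \eqref{closed}, using $\bL\ell_n=\bT^n-(-1)^n$ and
$\bL h_n=(\bT-1)^n-(-1)^n+h_n$.
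\end{proof}

For $n=m+1$ the coefficient of $\tau$ equals $\bT(\bT^m-(\bT-1)^m)+h_m$,
which is the form found in Propositions~5.1 and~5.2 of \cite{AM}.

Now let $\Gamma$ be a chain of $N$ copies of a graph $B$, in which
consecutive copies are joined by a path of $k\ge0$ edges. It is assembled by
gluing, one vertex at a time, $N$ copies of $B$ and $k(N-1)$ single edges.
For fixed $q\ne0$, the factors in \eqref{glue} involve disjoint sets of
variables, and a single edge has class $\bT$. Hence
\begin{equation}\label{chain}
\{\cZ_{\Gamma,q}\}=\{\cZ_{B,q}\}^N\,\bT^{k(N-1)} .
\end{equation}
With $B=C_{m+1}$ this is Proposition~5.5 of \cite{AM}.

\section{Parallel edges}

Let $G^{(m)}$ be the graph obtained from $G$ by adding $m$ edges parallel to
$e$. We write $w_m=\{Z_{G^{(m)}}\}$.

\subsection{A closed formula}

The relevant functions on $X$ are now
\[
c=Z_{G\sm e}-Z_{G/e},\qquad d=Z_{G/e}.
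\]
The zero set of $c$ is the locus called $B^e_G$ in \cite{AM}.

\begin{thm}\label{parallel}
For every graph $G$, every edge $e$ and every $m\ge0$,
\begin{equation}\label{parclosed}
w_m=\bL^{m+1}\{c\}+\bT^m\bigl(\bT\{d\}-\bL\{cd\}\bigr).
\end{equation}
\end{thm}

\begin{proof}
Let $t_0,\dots,t_m$ be the variables of the parallel edges and, as in
\cite{AM}, put $u_i=1+t_i$. Any nonempty set of these edges has the same
effect on the number of components as $e$ alone. This gives the parallel law
\[
Z_{G^{(m)}}=Z_{G\sm e}+(u_0\cdots u_m-1)Z_{G/e}=f+u_0\,g,
\]
where $f=c$ and $g=d\,u_1\cdots u_m$ are regarded as functions on
$X\times\A^m$. By Lemma~\ref{linear} and \eqref{ie},
\[
w_m=\bL\{f\}+\bT\{g\}-\bL\{fg\},
\]
and the three classes are $\{f\}=\bL^m\{c\}$, $\{g\}=\bT^m\{d\}$ and
$\{fg\}=\bT^m\{cd\}$.
\end{proof}

\begin{cor}
For variable or fixed $q$, and for all $m\ge0$,
\begin{gather*}
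w_1=\bT w_0+(\bT+1)\{c\},\qquad
w_{m+2}=(2\bT+1)w_{m+1}-\bT(\bT+1)w_m,\\
\sum_{m\ge0}w_m\frac{s^m}{m!}
=\bigl((\bT+1)w_0-w_1\bigr)e^{\bT s}+(w_1-\bT w_0)\,e^{(\bT+1)s}.
\end{gather*}
\end{cor}

\begin{proof}
By \eqref{parclosed} we have $w_m=\lambda\bL^m+\mu\bT^m$, with
$\lambda=\bL\{c\}$ and $\mu$ independent of $m$. Since $\bL-\bT=1$, it
follows that $\lambda=w_1-\bT w_0$ and $\mu=\bL w_0-w_1$. The recursion is
the one with characteristic polynomial $(x-\bL)(x-\bT)$.
\end{proof}

These are Theorems~6.1, 6.4 and~6.5 of \cite{AM}, together with their
versions for fixed $q$.

\subsection{Banana graphs}

If $G$ is a single non-looping edge, then $G^{(m)}$ is the banana graph with
$m+1$ edges. Here $c=q(q-1)$ and $d=q$, so that $\{c\}=\{cd\}=\tau$ and
$\{d\}=\sigma$. Formula \eqref{parclosed} becomes
\begin{equation}\label{banana}
\{\cZ_{G^{(m)}}\}=(\bT-1)\bL^{m+1}+\bT^m,\qquad
\{\cZ_{G^{(m)},q}\}=\bL^{m+1}-\bT^m\quad(q\ne0,1).
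\end{equation}
Inserting the second class in \eqref{chain} gives the class of a chain of
banana graphs, which is Proposition~6.11 of \cite{AM}.

\section{Euler characteristics of the real zero loci}\label{eulersec}

We now work over $\R$, with a fixed real $q\ne0,1$. The Euler characteristic
with compact support of the set of real points is additive and
multiplicative. It therefore defines a ring homomorphism
$\chi_c:K_0(\cV_\R)\to\Z$, with $\chi_c(\bL)=-1$ and $\chi_c(\bT)=-2$ (see
\cite{MP}). We recover Propositions~7.1 and~7.2 of \cite{AM} in the following
form.

\begin{prop}
Let $\Gamma$ be a chain of $N$ copies of $B$ joined by paths of $k$ edges,
where $B$ is the polygon or the banana graph with $m+1$ edges. Then
\[
\chi_c(\cZ_{\Gamma,q}(\R))
=(-1)^{N(m+1)+k(N-1)}\bigl(1-2^{k(N-1)}\rho^N\bigr),
\]
where $\rho=\frac12(2^{m+3}-3^{m+1}-1)$ for the polygon and $\rho=2^m+1$ for
the banana graph.
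\end{prop}

\begin{proof}
Setting $\bT=-2$ in \eqref{polyclass} and \eqref{banana} gives
$\chi_c(\{\cZ_{B,q}\})=(-1)^{m+1}\rho$ in both cases. By \eqref{chain},
\[
[\cZ_{\Gamma,q}]=\bL^{N(m+1)+k(N-1)}-\{\cZ_{B,q}\}^N\,\bT^{k(N-1)},
\]
and applying $\chi_c$ gives the result.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AM} P.~Aluffi, M.~Marcolli, {\em A motivic approach to phase
transitions in Potts models}, J. Geom. Phys. 63 (2013), 6--31.
arXiv:1102.3462.

\bibitem{AMdc} P.~Aluffi, M.~Marcolli, {\em Feynman motives and
deletion--contraction relations}, in ``Topology of algebraic varieties and
singularities'', Contemp. Math. 538, Amer. Math. Soc., 2011.
arXiv:0907.3225.

\bibitem{BS} F.~Brown, O.~Schnetz, {\em A K3 in $\phi^4$}, Duke Math. J. 161
(2012), 1817--1862. arXiv:1006.4064.

\bibitem{DM} S.~Dasu, M.~Marcolli, {\em Potts models with magnetic field:
arithmetic, geometry, and computation}, arXiv:1412.7925.

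\bibitem{MP} C.~McCrory, A.~Parusi\'nski, {\em Virtual Betti numbers of real
algebraic varieties}, C. R. Math. Acad. Sci. Paris 336 (2003), 763--768.

\bibitem{Sokal} A.~D.~Sokal, {\em The multivariate Tutte polynomial (alias
Potts model) for graphs and matroids}, in ``Surveys in combinatorics 2005'',
London Math. Soc. Lecture Note Ser. 327, Cambridge Univ. Press, 2005.
arXiv:math/0503607.

\bibitem{Stem} J.~R.~Stembridge, {\em Counting points on varieties over
finite fields related to a conjecture of Kontsevich}, Ann. Comb. 2 (1998),
365--385.

\end{thebibliography}

\end{document}
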